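# All-loop elastic amplitudes of affine Toda theories from their Lagrangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fabri and Polvara wrote the one-loop S-matrices of two-dimensional theories with purely elastic tree-level scattering in terms of tree S-matrices, and so confirmed the bootstrapped S-matrices of affine Toda theories at one loop. We go to all loop orders for every untwisted affine Toda theory, simply-laced or not. Starting from the normal-ordered Lagrangian, and using no bootstrap axiom, we show that the perturbative S-matrix is purely elastic, factorises, and equals the bootstrapped one, including its conjectured dependence on the coupling. We deduce a closed all-loop formula in terms of tree-level data. Its first correction is the Fabri–Polvara formula, and we give the two-loop correction explicitly.

## 1 Introduction

The S-matrices of most integrable field theories in 1+1 dimensions are known only through the bootstrap. This method leaves CDD factors undetermined and does not relate its parameters to the Lagrangian. Affine Toda theories are the standard setting in which to ask whether perturbation theory really sums to the bootstrapped answer. We study the Lagrangians

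$$
\mathcal L=\frac12\,\partial_\mu\phi\cdot\partial^\mu\phi-\sum_{j=0}^r\mu_j:\!e^{g\alpha_j\cdot\phi}\!:\,,\qquad \mu_j=\frac{m^2n_j}{g^2}. \tag{1.1}
$$

Here $\alpha_1,\dots,\alpha_r$ are the simple roots of any simple Lie algebra $\mathfrak g$, $\alpha_0$ is its lowest root, and $\sum_jn_j\alpha_j=0$ with $n_0=1$.

Exact S-matrices were conjectured in [1] for the simply-laced models and in [2] for the others, and were given a universal form in [3, 4]. They were confirmed at the tree level in [5]. Building on [6], Fabri and Polvara [7] found a general expression for one-loop S-matrices in terms of tree S-matrices and confirmed the simply-laced conjecture at one loop. They later did the same for nonsimply-laced models [8]. Evidence beyond one loop includes coefficients of Landau poles [9], the existence of quantum conserved charges [10] and, in rank one, the field equation obeyed by bootstrapped form factors [11]. We know of no derivation of the full amplitudes for general $\mathfrak g$ beyond one loop.

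In this paper we derive them to all orders. For the models (1.1) this also answers the question, raised in [7], of whether multi-loop S-matrices can be written in terms of tree-level data.

Several of our tools are borrowed. Creating particles with off-diagonal entries of a monodromy matrix is the idea of the quantum inverse scattering method [12]. Monodromy matrices made of vertex operators are due to Bazhanov, Lukyanov and Zamolodchikov [13]. Their conservation in massive rank-one theories was shown by Runkel and by Bücher and Runkel [14], whose mechanism we use in Section 3. Our use of dominant eigenvalues in fundamental representations parallels the $\Psi$-system of the ODE/IM correspondence [15]. Transmission factors of defects were bootstrapped for the sinh-Gordon model in [16], and our wave-packet argument is of the type used in [17]. The new steps are to control the infinite-length limit of these operators at each order in $g$, and to show that this limit fixes the S-matrix with no CDD ambiguity.

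Section 2 states the result. Section 3 constructs the line operators and Section 4 derives the S-matrix from them. Section 5 rewrites it in terms of tree-level data and recovers the formula of [7]. Three appendices contain the root system facts and the long- and short-distance estimates.

## 2 Main results and method

### 2.1 Conventions

Short roots have length $\sqrt2$, and all roots of a simply-laced algebra count as short. The index $j$ runs over $0,\dots,r$, and $a,b,c$ run over $1,\dots,r$. With $\lambda_a$ the fundamental weights, we set

$$
d_j=\frac{\alpha_j^2}{2},\qquad h=\sum_jn_j,\qquad \tilde h=\sum_jn_jd_j,\qquad \alpha_a=2\lambda_a-\sum_cI_{ac}\lambda_c . \tag{2.1}
$$

The incidence matrix $I$ is diagonalisable, with eigenvalues $2\cos(\pi e/h)$ for integers $0<e<h$. The coupling enters through

$$
\gamma=\frac{g^2}{4\pi},\qquad q=e^{i\pi\gamma},\qquad \xi=\frac{\pi}{h+\tilde h\gamma},\qquad \eta=\gamma\xi,\qquad \chi_a=\xi+d_a\eta . \tag{2.2}
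$$

All quantities are formal power series in $g$. Analyticity, decay and bounds refer to each coefficient, with constants that may depend on the order. A shift of an argument by $O(g)$ means a Taylor expansion. A series $F$ has a simple pole at a $g$-dependent point $\theta_*$ if $(\theta-\theta_*)F$ is analytic and nonzero there.

### 2.2 Renormalization and perturbative input

Normal ordering removes all ultraviolet divergences of (1.1). We take it with respect to the massless propagator. Another choice multiplies each $\mu_j$ by a constant, which is undone by shifting $\phi$ and rescaling $m$. The coupling $g$ is not renormalized.

We work at the level of rigour of perturbative field theory, and use three standard facts about massive super-renormalizable theories.

1. The time-zero fields $\phi$ and $\Pi=\dot\phi$ obey the canonical algebra, and short-distance behaviour is governed by power counting [18].
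2. The theory is Poincaré invariant, with a unique vacuum and positive energy. Connected equal-time correlators decay exponentially with the largest distance between their arguments, because they are Euclidean Feynman integrals with massive propagators.
3. In- and out-states consist of widely separated wave packets at early and late times. Their overlap is the S-matrix computed by Feynman diagrams.

We assume neither integrability, nor stability of the heavy particles, nor any analytic property of the S-matrix.

### 2.3 All-loop S-matrices

Define

$$
\mathcal K_{ab}(\omega)=2\cosh(\chi_a\omega)\,\delta_{ab}-\frac{\sinh(I_{ab}\eta\omega)}{\sinh(\eta\omega)} . \tag{2.3}
$$

**Main result.** *To all orders in $g$, the theory (1.1) has $r$ stable particles, whose scattering is purely elastic and factorised. For rapidity difference $\theta>0$ the two-body S-matrices are*

$$
S_{ab}(\theta)=\exp\left[-8i\int_0^\infty\frac{d\omega}{\omega}\,\sin(\omega\theta)\,\sinh(\xi\omega)\,\sinh(d_b\eta\omega)\,\mathcal K^{-1}_{ab}(\omega)\right]. \tag{2.4}
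$$

For $a=b$ the expansion of the integrand contains terms of polynomial growth, whose Fourier transforms are taken as distributions.

Formula (2.4) is the integral form [3, 4] of the bootstrapped S-matrices, with

$$
\xi=\frac{\pi(2-B)}{2h},\qquad \eta=\frac{\pi B}{2\tilde h},\qquad B=\frac{2\tilde h\gamma}{h+\tilde h\gamma}. \tag{2.5}
$$

For simply-laced algebras this gives the conjectured function $B=\frac{g^2}{2\pi}\big(1+\frac{g^2}{4\pi}\big)^{-1}$.

To derive (2.4) we construct conserved line operators $Y_a(\theta)$. A particle $b$ crossing such a line acquires a transmission factor $t_{ab}$. The singularities of $t_{ab}$ in a strip can be found at every order, and together with a functional relation they determine it. The S-matrix is then a ratio of two transmission factors.

## 3 Line operators in the interacting theory

### 3.1 Quantum affine algebra data

We use finite-dimensional modules of the quantum affine algebra of $\mathfrak g$. Let $\mathbf w$ be the vector of Cartan generators and $K_j=q^{\alpha_j\cdot\mathbf w}$. The generators $E_j^\pm$ shift the weight by $\pm\alpha_j$, and are normalised so that

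$$
[E_j^+,E_{j'}^-]=\delta_{jj'}\frac{K_j-K_j^{-1}}{q-q^{-1}},\qquad \Delta(E_j^\pm)=E_j^\pm\otimes K_j^{1/2}+K_j^{-1/2}\otimes E_j^\pm . \tag{3.1}
$$

Let $J_{ac}=\{1-I_{ac},\,3-I_{ac},\dots,I_{ac}-1\}$, which is empty if $I_{ac}=0$. We need three known results.

- **(R1)** [19] Each node has a fundamental module $V_{a,s}$, whose highest weight $\lambda_a$ has multiplicity one. The rescaling $E_0^\pm\to c^{\pm1}E_0^\pm$ sends $s$ to $cs$. These modules, and hence the subquotients of their tensor products, have bases in which the generators are regular at $q=1$. At $q=1$ the composition factors of $V_{a,s}$ are evaluation representations at the point $s$.
- **(R2)** [19] For generic $s/s'$, the modules $V_{a,s}\otimes V_{b,s'}$ and $V_{b,s'}\otimes V_{a,s}$ are isomorphic.
- **(R3)** [20] The composition factor of $\bigotimes_c\bigotimes_{l\in J_{ac}}V_{c,sq^l}$ that contains the highest weight is also a composition factor of $V_{a,sq^{d_a}}\otimes V_{a,sq^{-d_a}}$. This follows from the first relation of the T-system.

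Let $V_a(\theta)$ be the module $V_{a,1}$ with generators rescaled as

$$
E_j^\pm\to e^{\pm[i\psi_a+(1+d_j\gamma)\theta]}E_j^\pm ,
$$

where the angles $\psi_a$ are fixed below. A change of basis that is diagonal in the weights gives

$$
V_a(\theta)\cong V_{a,s},\qquad s=e^{ih\psi_a+\pi\theta/\xi}. \tag{3.2}
$$

Shifting $\theta$ by $i\xi$ therefore multiplies $s$ by $-1$, and shifting it by $i\eta$ multiplies $s$ by $q$.

In any module let $A=\frac m2\sum_j\sqrt{n_j}\,(E_j^++E_j^-)$, evaluated at $g=0$. Its eigenvalues of largest real part, counted with multiplicity, will be called *leading*. Appendix A proves the following.

**Property 1.** *There are angles $\psi_a$, differing by $\pm\pi/h$ for adjacent nodes, for which $A$ acts on $V_a(\theta)$ as follows.*

- *For $|\mathrm{Im}\,\theta|<\pi/h$ there is one leading eigenvalue, $\rho_a\cosh\theta$. Here $\rho_a>0$ and $\sum_cI_{ac}\rho_c=2\cos(\pi/h)\rho_a$.*
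- *For $\mathrm{Im}\,\theta=\pi/h$ there are two, $\rho_a\cosh\theta$ and $\rho_a\cosh(\theta-2\pi i/h)$. When they are distinct, call their eigenvectors $|+\rangle$ and $|-\rangle$.*
- *The $r$ vectors $e_a=\langle-|\mathbf w|+\rangle$ are linearly independent, and $\langle+|\mathbf w|-\rangle\neq0$.*

### 3.2 Definition and fusion

For a module $V$ and $x>y$ we define, at time zero,

$$
U_V(x,y)=\sum_{n\ge0}\ \sum_{j_k,\ \sigma_k=\pm}\ \int_{x>z_1>\dots>z_n>y}\!\!d^nz\ \big(\kappa_{j_1}E_{j_1}^{\sigma_1}\big)\cdots\big(\kappa_{j_n}E_{j_n}^{\sigma_n}\big)\,[e^X], \tag{3.3}
$$

$$
X=\frac g2\int_y^xdz\ w(z)\cdot\Pi(z)+\frac g2\sum_k\alpha_{j_k}\cdot\phi(z_k),\qquad \kappa_j^2=\mu_j\sin\pi\gamma . \tag{3.4}
$$

On a vector of given weight, $w(z)$ is the weight reached after acting with the generators located in $(y,z)$.

The bracket removes the divergent self-contractions, one constant for each insertion and each end. Explicitly, introduce the chiral fields $\varphi_\sigma=\frac12(\phi-\sigma\int^z\Pi)$ and write $X=g\sum_{k,\sigma}\beta_k^\sigma\cdot\varphi_\sigma(z_k)$, including the two ends among the points. An insertion of $E_j^\sigma$ has charge $\alpha_j$ in the chirality $\sigma$ and no charge in the other. Then

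$$
[e^X]=\ :\!e^X\!:\ \prod_\sigma\prod_{k<l}|z_k-z_l|^{-\gamma\,\beta_k^\sigma\cdot\beta_l^\sigma}.
$$

At each order in $g$ the singularities are logarithmic, so the integrals converge. The sum over $n$ converges because the integration region has volume $(x-y)^n/n!$. At $g=0$ we have $U_V=e^{A(x-y)}$.

For two lines, $[e^X][e^{X'}]=e^{[X,X']/2}[e^{X+X'}]$, with

$$
\frac12[X,X']=\frac{i\pi\gamma}{2}\Big(\sum_k\alpha_{j_k}\cdot w'(z_k)-\sum_l\alpha_{j'_l}\cdot w(z'_l)\Big).
$$

These phases are exactly the factors $K_j^{\pm1/2}$ of the coproduct (3.1). Hence, on the interval where the two lines overlap,

$$
U_V\,U_{V'}=U_{V\otimes V'} . \tag{3.5}
$$

### 3.3 Ward identities

Let $H[f]$ be the integral of the energy density against a smooth function $f$. The Hamiltonian is $H=H[1]$ and the boost generator is $L=H[z]$.

**Property 2.** *If $f$ vanishes near $x$ and $y$, then $i[H[f],U_V]$ is given by (3.3) with the extra factor $\sum_k\sigma_k(1+d_{j_k}\gamma)f'(z_k)$ in the integrand.*

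To prove this, split $H[f]$ into its massless free part $H_0[f]$ and the potential. Each insertion is a chiral primary field of weight $-d_j\gamma$, so

$$
i\big[H_0[f],[e^X]\big]=-\sum_k\sigma_k\big(f(z_k)\,\partial_{z_k}-d_{j_k}\gamma f'(z_k)\big)[e^X].
$$

Integration by parts gives the stated factor, plus boundary terms on the faces $z_k=z_{k+1}$ with coefficient $\sigma_kf(z_k)-\sigma_{k+1}f(z_{k+1})$.

For equal chiralities this coefficient vanishes linearly, while $[e^X]$ is only logarithmically singular, so there is no contribution. For opposite chiralities $[e^X]$ is regular, and the two orderings combine into a commutator. What remains is an insertion, integrated over $z$, of

$$
2f(z)\sum_j\kappa_j^2\,[E_j^+,E_j^-]\,[e^{X+g\alpha_j\cdot\phi(z)}]=-if(z)\sum_j\mu_j(K_j-K_j^{-1})\,[e^{X+g\alpha_j\cdot\phi(z)}].
$$

Since $[g\alpha_j\cdot\phi(z),X]=2\pi i\gamma\,\alpha_j\cdot w(z)$, the potential contributes the same expression with the opposite sign. This proves Property 2.

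Now split $f=1$ and $f=z$ into a part that vanishes near the ends and a part supported near them. By locality, the second part modifies the line only near its ends. For $V=V_a(\theta)$ we obtain

$$
i[H,U_V]=\text{end terms},\qquad i[L,U_V]=\partial_\theta U_V+\text{end terms}. \tag{3.6}
$$

In the second equation the end terms may carry a factor $x$ or $y$.

### 3.4 The limit of long lines

Call an operator *localised* if, at each order, it is a polynomial in $\phi$ and $\Pi$ whose kernels decay exponentially away from the origin. We write $O(z)$ for its translate. A state $\int dz\,e^{ikz}O(z)|0\rangle$ will be called *particle-like*. Appendix B proves the next property, in which $\simeq$ omits exponentially smaller terms.

**Property 3.** *Suppose that $A$ has $n$ leading eigenvalues on $V$ at some value of the rapidities. Near this value there are an $n\times n$ numerical matrix $\boldsymbol\epsilon$ and an $n\times n$ matrix of operators $T$, both analytic in the rapidities, such that for localised operators*

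$$
\langle O\,U_V(x,y)\,O'\rangle\simeq u\,e^{\boldsymbol\epsilon x}\,\langle O\,T\,O'\rangle\,e^{-\boldsymbol\epsilon y}\,v\qquad(x\to+\infty,\ y\to-\infty), \tag{3.7}
$$

$$
\langle O_1(z)O_2\,T\,O_1'(z)O_2'\rangle\simeq e^{-\boldsymbol\epsilon z}\langle O_1TO_1'\rangle\,e^{\boldsymbol\epsilon z}\,\langle O_2TO_2'\rangle\qquad(z\to+\infty). \tag{3.8}
$$

*Moreover $\langle T\rangle=1$. At $g=0$, $\boldsymbol\epsilon$ has these $n$ eigenvalues of $A$, and the matrices $u,v$ have rank $n$. Modifying the line near an end changes only $u$ or $v$.*

We draw three consequences.

**Covariance.** Suppose that the $n$ eigenvalues are distinct at $g=0$, and diagonalise $\boldsymbol\epsilon$. Insert (3.7) in (3.6) and compare the coefficients of $e^{\epsilon_\mu x-\epsilon_\nu y}$. The right and left ends contribute multiples of $T_{\mu\nu}$ that depend only on $\mu$ and only on $\nu$, respectively. The vacuum expectation value shows that they cancel for $\mu=\nu$. Therefore, for some numbers $c_\mu$ and $c'_\mu$,

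$$
\begin{aligned}
i[P,T_{\mu\nu}]&=(\epsilon_\nu-\epsilon_\mu)T_{\mu\nu},\qquad i[H,T_{\mu\nu}]=(c_\nu-c_\mu)T_{\mu\nu},\\
i[L,T_{\mu\nu}]&=(\partial_\theta+c'_\nu-c'_\mu)T_{\mu\nu}.
\end{aligned} \tag{3.9}
$$

The first equation is the translation invariance of (3.7). The first two hold for any module.

**Products.** For $n=1$ we write $\epsilon_V$ and $Y_V$ for $\boldsymbol\epsilon$ and $T$. Since $Y_V$ commutes with $H$ and the vacuum is unique,

$$
Y_V|0\rangle=|0\rangle,\qquad\langle0|Y_V=\langle0| . \tag{3.10}
$$

By (3.8) and Lemma 2 of Appendix B, $Y_V$ preserves the class of states $O|0\rangle$, and likewise that of their duals.

Consider $\langle O\,U_V(x',y')\,U_{V'}(x,y)\,O'\rangle$ for $x'\gg x\gg0\gg y\gg y'$. Taking the outer limit first gives a multiple of $\langle OY_VY_{V'}O'\rangle$. By (3.5), the middle segment is also a line in $V\otimes V'$ with modified ends. Comparing the two descriptions, and setting $O=O'=1$ to fix the constants, we find

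$$
\epsilon_{V\otimes V'}=\epsilon_V+\epsilon_{V'},\qquad Y_{V\otimes V'}=Y_VY_{V'} . \tag{3.11}
$$

**Subquotients.** Let $W$ be a subquotient of $V$ with a single leading eigenvalue, which is also leading in $V$. Suppose that the eigenvalues $\epsilon_\mu$ for $V$ are distinct as power series, although they may coincide at $g=0$. Then $\boldsymbol\epsilon$ can be diagonalised over Laurent series in $g$.

By (3.3), the entries of $U_W$ are constant linear combinations of those of $U_V$. The exponentials $e^{\epsilon_\mu x-\epsilon_\nu y}$ are linearly independent, so comparing the two forms (3.7) gives

$$
(\epsilon_W,\,Y_W)=(\epsilon_\mu,\,T_{\mu\mu})\quad\text{for some }\mu . \tag{3.12}
$$

In particular, isomorphic modules have the same $\epsilon$ and $Y$.

## 4 Deriving the all-loop S-matrices

### 4.1 Particle creation operators

For $|\mathrm{Im}\,\theta|<\pi/h$ the module $V_a(\theta)$ defines $\epsilon_a(\theta)$ and $Y_a(\theta)$. By (R2) and (3.11), all the $Y_a(\theta)$ commute.

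Let $\theta$ now be near the positive real axis. The module $V_a(\theta+i\xi)\cong V_a(\theta-i\xi)$ gives a block with $n=2$. One of its eigenvalues dominates below the axis and the other above it. The diagonal entries therefore continue $\epsilon_a$ and $Y_a$ across the two edges of the strip:

$$
\epsilon_a^\pm(\theta)=\epsilon_a(\theta\pm i\xi),\qquad T=\begin{pmatrix}Y_a(\theta+i\xi)&\bar Z_a(\theta)\\ Z_a(\theta)&Y_a(\theta-i\xi)\end{pmatrix}. \tag{4.1}
$$

By (3.9), $Z_a$ carries momentum $p_a=-i(\epsilon_a^+-\epsilon_a^-)$ and a definite energy $\mathcal E_a$, while $\bar Z_a$ carries the opposite values. Expanding (3.3) to first order gives

$$
Z_a(\theta)=\frac g2\,e_a\cdot\int dz\ e^{ip_az}\big(\Pi+i\,\partial_\theta p_a\,\phi\big)+O(g^2), \tag{4.2}
$$

so $Z_a\ne0$. Combining (3.9) with $i[L,P]=-H$ and $i[L,H]=-P$, we get $\mathcal E_a=\partial_\theta p_a$ and $p_a=\partial_\theta\mathcal E_a$. Hence

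$$
\epsilon_a(\theta+i\xi)-\epsilon_a(\theta-i\xi)=ip_a(\theta)=i\big(C_a^+e^\theta-C_a^-e^{-\theta}\big), \tag{4.3}
$$

with $C_a^\pm=\rho_a\sin(\pi/h)+O(g)$. This relation continues $\epsilon_a$ to the half-plane $\mathrm{Re}\,\theta>0$.

The leading term of (4.2) is thus a free creation operator. The same expansion shows that $\bar Z_a$ starts with a nonzero annihilation operator. Positivity of the energy gives $\bar Z_a|0\rangle=0$ to all orders.

### 4.2 Consequences of the T-system

Consider $V_a(\theta_1+i\xi)\otimes V_a(\theta_2+i\xi)$, with $\theta_1,\theta_2$ near a common real value $\theta>0$. This gives a block with $n=4$. For each choice of the signs of $\mathrm{Im}\,\theta_1$ and $\mathrm{Im}\,\theta_2$, a different eigenvalue dominates and (3.11) applies to it. By analytic continuation, the characteristic polynomial of $\boldsymbol\epsilon$ has the roots

$$
\epsilon_a^{\sigma}(\theta_1)+\epsilon_a^{\sigma'}(\theta_2),\qquad\sigma,\sigma'=\pm . \tag{4.4}
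$$

This polynomial is analytic also at $\theta_1=\theta_2$, so we may substitute $\theta_{1,2}=\theta\pm id_a\eta$. The four roots remain distinct as series, because $p_a(\theta_1)\ne p_a(\theta_2)$.

By (3.2), the module is now the tensor product in (R3). It shares a composition factor $W_a$ with $\bigotimes_c\bigotimes_{l\in J_{ac}}V_c(\theta+il\eta)$. As $W_a$ contains the highest weight of the latter product, it has the same single leading eigenvalue. By Property 1, this eigenvalue equals $\epsilon_a^++\epsilon_a^-$ at $g=0$.

Apply (3.12) to $W_a$ in both products. The selected root of (4.4) is $(\sigma,\sigma')=(\tau_a,-\tau_a)$ for some sign $\tau_a$, and

$$
\epsilon_a(\theta+i\xi+i\tau_ad_a\eta)+\epsilon_a(\theta-i\xi-i\tau_ad_a\eta)=\sum_c\sum_{l\in J_{ac}}\epsilon_c(\theta+il\eta).
$$

Taking the difference of this equation at $\theta\pm i\xi$ and using (4.3), we obtain

$$
2\cos(\xi+\tau_ad_a\eta)\,C_a^\pm=\sum_c\frac{\sin(I_{ac}\eta)}{\sin\eta}\,C_c^\pm . \tag{4.5}
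$$

Let $\ell$ be the positive left eigenvector of $I$, normalised by $\sum_a\ell_a\rho_a=1$. Contracting (4.5) with $\ell$ gives, at order $\gamma$,

$$
\sum_a\ell_a\rho_a\,\tau_ad_a=\tilde h/h .
$$

Lemma 1 of Appendix A states that $\sum_a\ell_a\rho_ad_a=\tilde h/h$. Hence $\tau_a=+1$ for every $a$.

The solutions of (4.5) span at most one dimension, since this holds at $g=0$. Thus $C_a^+/C_a^-$ does not depend on $a$. After one $O(g)$ shift of $\theta$, common to all nodes, we have

$$
p_a=M_a\sinh\theta,\qquad\mathcal E_a=M_a\cosh\theta . \tag{4.6}
$$

### 4.3 Transmission factors

Equations (3.8) and (3.10) give

$$
\langle O_1(z)O_2\,Z_b\rangle\simeq\langle O_1(z)Z_b\rangle\langle O_2\rangle+\langle O_1\rangle\langle O_2Z_b\rangle .
$$

The connected functions of $Z_b|0\rangle$ therefore decay exponentially in the relative distances. By Lemma 2, for real momentum $k>0$ this state is particle-like:

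$$
|b\rangle\equiv g^{-1}Z_b|0\rangle=\int dz\ e^{ikz}\,O_b(z)|0\rangle,\qquad\langle O_b\rangle=0 .
$$

Its wave packets are normalisable and have sharp mass. So $M_b$ is real and $b$ is a stable particle.

These $r$ states span all particle-like energy eigenstates of momentum $k$. Indeed, in the free theory a multi-particle wave function that is smooth in the relative momenta cannot be supported on finitely many energy shells. The vectors $e_b$ form a basis, and the claim follows by induction on the order. In particular, the $Y_a(\theta)$ act on this $r$-dimensional space.

Let $\langle O\rangle=0$. The matrix element $\langle0|OY_a|b\rangle$ is the Fourier transform in $z$ of $\langle OY_aO_b(z)\rangle$. Inside the strip this function decays exponentially, so the matrix element is analytic.

Near the edges we apply (3.8) to (4.1) and use $\bar Z_a|0\rangle=0$. The only tail is $e^{-ip_az}\langle\bar Z_aO_b\rangle\langle OZ_a\rangle$. It occurs at $z\to\pm\infty$ for $Y_a(\theta\pm i\xi)$. Integrating it, we find

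$$
\langle0|O\,Y_a(\theta\pm i\xi)|b\rangle=\pm\,\frac{i\,\langle\bar Z_aO_b\rangle\,\langle OZ_a\rangle}{k-p_a(\theta)}+\text{analytic}. \tag{4.7}
$$

The residue is nonzero at order $g^2$, and its image is the line spanned by $|a\rangle$. Every $Y_c$ commutes with the residue and so preserves this line. Thus all the $Y_a$ are diagonal in the basis $|b\rangle$. By boost covariance, their eigenvalues depend only on rapidity differences:

$$
Y_a(\theta)\,|b,\theta'\rangle=t_{ab}(\theta-\theta')\,|b,\theta'\rangle,\qquad t_{ab}=1+O(g).
$$

Every difference can be reached with $\mathrm{Re}\,\theta>0$ and $\theta'>0$.

**Property 4.** *The transmission factors satisfy the following conditions.*

*(i) They are analytic on the closed strip $|\mathrm{Im}\,\theta|\le\pi/h$, except that $t_{aa}$ has simple poles at $\theta=\pm i\xi$.*

*(ii) They grow at most exponentially in this strip, and at most as a power of $\theta$ on the real axis.*

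*(iii) They obey*

$$
t_{ab}(\theta+i\chi_a)\,t_{ab}(\theta-i\chi_a)=\prod_c\prod_{l\in J_{ac}}t_{cb}(\theta+il\eta). \tag{4.8}
$$

Part (i) follows from (4.7), because a diagonal residue with image $|a\rangle$ has only the $aa$ entry. Part (ii) is proved in Appendix C.

For (iii), return to the $4\times4$ block. Choose $\theta'$ generic, so that $ik$ is not a difference of eigenvalues at $g=0$. Integrating the tails as above shows that $\langle0|OT|b,\theta'\rangle$ is analytic in $\theta_1,\theta_2$, including at $\theta_1=\theta_2$. By (3.11) and the continuation used for (4.4), $\mathrm{tr}(\boldsymbol\epsilon^nT)$ acts on $|b,\theta'\rangle$ as

$$
\sum_{\sigma,\sigma'}\big(\epsilon_a^\sigma(\theta_1)+\epsilon_a^{\sigma'}(\theta_2)\big)^n\ t_{ab}(\theta_1-\theta'+i\sigma\xi)\ t_{ab}(\theta_2-\theta'+i\sigma'\xi).
$$

Substitute $\theta_{1,2}=\theta\pm id_a\eta$. The four eigenvalues are distinct, so the traces with $n=0,\dots,3$ determine the diagonal entries of $T$. The entry $(+,-)$ gives the left-hand side of (4.8). Since $\tau_a=+1$, this entry is $Y_{W_a}$, which gives the right-hand side by (3.11) and (3.12).

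Equation (4.8) has the form of the combined bootstrap equation of [4]. Here it is derived, and it applies to $t$ rather than to $S$.

### 4.4 Solving for the transmission factors

We claim that Property 4 has the unique solution

$$
\log t_{ab}(\theta)=2\int_{-\infty}^\infty\frac{d\omega}{\omega}\,e^{i\omega\theta}\sinh(d_b\eta\omega)\,\mathcal K^{-1}_{ab}(\omega). \tag{4.9}
$$

**Existence.** Write $\mathcal K^{-1}_{ab}=\delta_{ab}e^{-\chi_a|\omega|}+R_{ab}$. Up to powers of $\omega$, the coefficients of $R$ decay as $e^{-2\pi|\omega|/h}$. Their contribution is therefore analytic and bounded on the closed strip. The first term contributes $\delta_{ab}\log F_a(\theta;\chi_a)$, where

$$
F_a(\theta;\chi)=\frac{\theta^2+(\chi+d_a\eta)^2}{\theta^2+(\chi-d_a\eta)^2}.
$$

This gives (i) and (ii). Using $F_a(\theta+i\chi;\chi)F_a(\theta-i\chi;\chi)=F_a(\theta;2\chi)$, equation (4.8) becomes

$$
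(\mathcal KR)_{ab}+\delta_{ab}\,e^{-2\chi_a|\omega|}=\frac{\sinh(I_{ab}\eta\omega)}{\sinh(\eta\omega)}\,e^{-\chi_b|\omega|},
$$

which is the identity $\mathcal K\mathcal K^{-1}=1$.

**Uniqueness.** For any solution, $(\theta^2+\xi^2)t_{aa}$ is analytic and reduces to $\theta^2+\pi^2/h^2$ at $g=0$. It therefore has two zeros $\theta_\pm=\pm i\pi/h+O(g)$. The residues are nonzero, so $\theta_\pm\ne\pm i\xi$.

Set $b=a$ in (4.8) and take $\theta$ near zero. The right-hand side is analytic. Up to an analytic factor $1+O(g)$, the left-hand side is

$$
\frac{\theta+i\chi_a-\theta_+}{\theta+id_a\eta}\cdot\frac{\theta-i\chi_a-\theta_-}{\theta-id_a\eta}.
$$

Neither numerator cancels its own denominator, so each must cancel the other one. This forces $\theta_\pm=\pm i(\xi+2d_a\eta)$.

Any two solutions thus have the same poles and zeros, and the logarithm of their ratio is analytic on the closed strip. Let $D_{ab}$ be its first nonzero coefficient in $g$. Then

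$$
D_{ab}\Big(\theta+\frac{i\pi}{h}\Big)+D_{ab}\Big(\theta-\frac{i\pi}{h}\Big)=\sum_cI_{ac}D_{cb}(\theta),
$$

which extends $D$ to an entire function. On an eigenvector of $I$, the shift by $i\pi/h$ obeys a quadratic equation with the distinct roots $e^{\pm i\pi e/h}$. Hence $D$ is $2\pi i$-periodic.

The exponential bound makes $D$ a Laurent polynomial in $e^\theta$, and the bound on the real axis makes it constant. Since $2$ is not an eigenvalue of $I$, we get $D=0$. This contradiction proves (4.9).

### 4.5 From transmission factors to S-matrices

Let $\Psi$ consist of particles $b_1,\dots,b_n$ in narrow wave packets around distinct rapidities $\theta_k<\theta$. After a boost, all rapidities that can occur are positive. Consider the matrix element of $Z_a(\theta)$ between $|\Psi\rangle_{\rm in}$ and any other in-state of narrow packets with distinct rapidities.

Since $Z_a$ carries a definite energy, we may evaluate it after evolving both states to very early times. Packets with different velocities are then far apart. By (3.8), the matrix element becomes an entry of a product of matrices (4.1), one for each velocity, ordered by position.

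By energy-momentum conservation, an off-diagonal entry can contribute only at the velocity $\tanh\theta$, where $\Psi$ has no particle. There $Z_a$ acts on the vacuum and creates a single particle $a$. The operator $Y_a(\theta-i\xi)$ acts on everything to its right, and $Y_a(\theta+i\xi)$ on everything to its left.

At early times the slower particles are all on the right. For out-states we use late times, when they are all on the left. Therefore

$$
\begin{aligned}
Z_a(\theta)|\Psi\rangle_{\rm in}&=\mathcal N_a(\theta)\prod_kt_{ab_k}(\theta-\theta_k-i\xi)\ |a,\theta;\Psi\rangle_{\rm in},\\
Z_a(\theta)|\Psi\rangle_{\rm out}&=\mathcal N_a(\theta)\prod_kt_{ab_k}(\theta-\theta_k+i\xi)\ |a,\theta;\Psi\rangle_{\rm out},
\end{aligned}
$$

where $\mathcal N_a\ne0$ is the normalisation of $Z_a|0\rangle$.

If $|\Psi\rangle_{\rm in}$ is a multiple of $|\Psi\rangle_{\rm out}$, the same is then true after adding the particle $a$. Induction on $n$ shows that all scattering is purely elastic and factorised, with

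$$
S_{ab}(\theta)=\frac{t_{ab}(\theta+i\xi)}{t_{ab}(\theta-i\xi)} . \tag{4.10}
$$

Inserting (4.9) gives (2.4), which completes the derivation.

## 5 Loop S-matrices from tree-level data

### 5.1 A closed formula

Write (2.4) as

$$
\log S_{ab}(\theta)=-\int_{-\infty}^\infty\frac{d\omega}{\omega}\,e^{i\omega\theta}N_{ab}(\omega),\qquad N_{ab}=4\sinh(\xi\omega)\sinh(d_b\eta\omega)\,\mathcal K^{-1}_{ab}.
$$

Expand the matrix $N=N_0+N_1+N_2+\cdots$ in loops. Then $-N_0/\omega$ is the Fourier transform of the tree S-matrix $S^{(0)}$, with a principal value at $\theta=0$. Define

$$
\nu=\frac{\tilde h\gamma}{h},\qquad y_{ab}=\frac{\pi\gamma\omega}{h}\min(d_a,d_b),\qquad x=\frac{\pi\omega}{h}.
$$

At the argument $(1+\nu)\omega$, the matrix $N^{-1}$ has diagonal entries $\frac12+\frac12\coth x\coth y_{aa}$. Its entries for adjacent nodes are $-1/(4\sinh x\sinh y_{ab})$, and the others vanish. Comparing with the leading order in $\gamma$ gives the all-loop formula

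$$
\big[N((1+\nu)\omega)^{-1}\big]_{ab}=\frac{\delta_{ab}}{2}+\big[N_0(\omega)^{-1}\big]_{ab}\times\begin{cases}y_{aa}\coth y_{aa}&a=b,\\[2pt] y_{ab}/\sinh y_{ab}&a\ne b.\end{cases} \tag{5.1}
$$

### 5.2 One and two loops

With $\mathcal D=\omega\partial_\omega$, the first correction in (5.1) is $N_1=-\frac12N_0^2-\nu\mathcal DN_0$. In rapidity space this reads

$$
S^{(1)}_{ab}(\theta)=\frac{\big(S^{(0)}_{ab}\big)^2}{2}+\nu\,\theta\,\partial_\theta S^{(0)}_{ab}+\frac{i}{4\pi}\sum_c\partial_\theta\ \mathrm{p.v.}\!\int d\theta'\,S^{(0)}_{ca}(\theta'-\theta)\,S^{(0)}_{cb}(\theta'). \tag{5.2}
$$

In [7, 8] the coefficient of the second term is $\frac{ia_\infty}{8\pi}\sum_cm_c^2$. There $m_c$ are the classical masses and $a_\infty m_a^2m_b^2$ is the tree amplitude at infinite rapidity. For (1.1) one has $a_\infty=-ig^2/(m^2h)$ and $\sum_cm_c^2=2m^2\tilde h$, so this coefficient equals $\nu$. Equation (5.2) is therefore exactly the Fabri–Polvara formula. They obtained it by cutting Feynman diagrams, which makes it an independent check of our derivation.

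The next order gives the two-loop term,

$$
N_2=\frac14N_0^3-N_0\,Q\,N_0+\frac\nu2\,\mathcal D\big(N_0^2\big)+\frac{\nu^2}{2}\,\mathcal D(\mathcal D+1)N_0,\qquad Q_{ab}=\frac{3\delta_{ab}-1}{6}\,y_{ab}^2\,[N_0^{-1}]_{ab}. \tag{5.3}
$$

**Sinh-Gordon model.** Here $h=\tilde h=2$, $I=0$ and $N_0=2\gamma x\tanh x$. Equation (5.3) gives

$$
N_2=\gamma^3\Big[4x^2+\Big(2x+\frac43x^3\Big)\tanh x\Big].
$$

This is the third-order term of $N=1-\cosh((1-B)x)/\cosh x$, which corresponds to

$$
S(\theta)=\frac{\sinh\theta-i\sin(\pi B/2)}{\sinh\theta+i\sin(\pi B/2)}.
$$

## 6 Conclusions

We have shown that the perturbative S-matrix of every untwisted affine Toda theory equals the bootstrapped one at all loop orders, and we have expressed it through tree-level data. The function $B(g)$ originates in the anomalous spins $1+d_j\gamma$ of Property 2. CDD factors are excluded by the pole structure (4.7) and by power counting. As (2.4) is analytic in $\gamma$ near zero, the perturbation series of $S_{ab}(\theta)$ has a nonzero radius of convergence for each $\theta>0$.

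Our statement concerns perturbation theory, and says nothing about corrections invisible to it. We have also not treated the twisted theories, such as the Bullough–Dodd model, which [7, 8] cover at one loop. The line operator (3.3) is defined for them too, but Property 1 and (R3) would have to be replaced by their twisted counterparts.

## A Coxeter geometry

We first prove Property 1. At $g=0$, on each composition factor of $V_{a,1}$, the generator $E_j^+$ acts as a root vector of $\mathfrak g$ and $E_j^-$ as its adjoint. This fixes the normalisation of $s$. With $\Lambda=\sum_j\sqrt{n_j}E_j^+$, the matrix $A$ on $V_a(\theta)$ acts on these factors as

$$
A=\frac m2\big(e^{\theta+i\psi_a}\Lambda+e^{-\theta-i\psi_a}\Lambda^\dagger\big).
$$

Colour the Dynkin diagram so that adjacent nodes are black and white. We use the following results of Kostant and Steinberg [21].

- $\Lambda$ and $\Lambda^\dagger$ lie in a second Cartan subalgebra $\mathfrak h'$. The inner automorphism $E_j^\pm\to e^{\pm2\pi i/h}E_j^\pm$ acts on $\mathfrak h'$ as a Coxeter element, and its fixed subalgebra is the original Cartan subalgebra.
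- The simple roots of $\mathfrak h'$ can be chosen so that $\Omega(\psi)=e^{i\psi}\Lambda+e^{-i\psi}\Lambda^\dagger$ is strictly dominant on an interval of length $\pi/h$. At one end, $\psi_\circ$, it is orthogonal to exactly the black simple roots, and the product of the black reflections reflects $\psi$ about $\psi_\circ$. The same holds at the other end, $\psi_\bullet$, with the colours exchanged.
- The white simple roots and the negatives of the black ones represent the $r$ distinct Coxeter orbits of roots.

Let $\psi_a$ be $\psi_\circ$ or $\psi_\bullet$ according to the colour of $a$, say white. On an $\mathfrak h'$-weight $w$, the eigenvalue of $A$ has real part

$$
\frac m2\cosh(\mathrm{Re}\,\theta)\ w\big(\Omega(\psi_a+\mathrm{Im}\,\theta)\big).
$$

Inside the interval, only $\lambda_a$ maximises it. At either end the maximisers are the weights $\lambda_a-\sum_ck_c\alpha_c$, with $c$ restricted to one colour. The reflection in $\alpha_c$ sends $k_c$ to $\delta_{ac}-k_c$, which must be non-negative. Hence $\lambda_a$ is the only maximiser at $\psi_\circ$, and $\lambda_a$ and $\lambda_a-\alpha_a$ are the only ones at $\psi_\bullet$. Both have multiplicity one.

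The black reflections fix $\lambda_a$. This gives the other half of the strip and shows that the eigenvalue is even in $\theta$. It is therefore $\rho_a\cosh\theta$, with $\rho_a>0$ by dominance. The second eigenvalue on the edge follows from the $2\pi i/h$ periodicity of the spectrum. The equation for $\rho$ follows from $\lambda_a+(\lambda_a-\alpha_a)=\sum_cI_{ac}\lambda_c$.

The components of $\mathbf w$ span the fixed subalgebra, which has a basis of sums of $\mathfrak h'$-root vectors over Coxeter orbits. The weights of $|+\rangle$ and $|-\rangle$ form a doublet for one root. A matrix element of $\mathbf w$ between them therefore extracts a nonzero multiple of the coefficient of one orbit.

As $\psi$ crosses the interval, the leading weight rises by $\alpha_a$ on entering for one colour, and falls by $\alpha_a$ on leaving for the other. By the third fact the $r$ orbits are distinct, so the $e_a$ are linearly independent. This proves Property 1.

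**Lemma 1.** $\sum_a\ell_a\rho_ad_a=\tilde h/h$.

*Proof.* In the simply-laced case both sides equal one. In general, $\ell_a\rho_a$ are the squared components of the normalised positive eigenvector of the symmetric matrix $\sqrt{I_{ab}I_{ba}}$.

For $b_r$ and $c_r$ this eigenvector is proportional to $\sin(\pi a/2r)$ for $a<r$ and to $1/\sqrt2$ for $a=r$. The last node thus has weight $1/r$, and the sums are $2-1/r$ and $1+1/r$. For $f_4$ and $g_2$ the symmetry of the matrix gives the long nodes total weight $1/2$, and the sums are $3/2$ and $2$. These agree with $(\tilde h,h)=(4r-2,2r)$, $(2r+2,2r)$, $(18,12)$ and $(12,6)$. ∎

## B Long lines and localised states

Here we prove Property 3. Expanding (3.3) in the fields gives, at each order, finitely many vertices joined by line propagators $e^{Az}$. Decompose each expectation value into connected correlators. Group these into *blocks*, by joining two correlators whenever the intervals spanned by their arguments overlap. An ultraviolet cutoff may be kept during this rearrangement. Its removal concerns only short distances, where (3.3) is finite.

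Let $\kappa$ be the real part of the leading eigenvalues. Every point of a block is covered by a connected correlator. By input 2 of Section 2.2, a block of length $z$ is then $O(e^{(\kappa-\varepsilon)z})$ for some $\varepsilon>0$.

Let $\Sigma(z)$ be the sum of the blocks that involve neither an end nor an inserted operator. The chain of such blocks has the Laplace transform

$$
\hat G(\zeta)=\big(\zeta-A-\hat\Sigma(\zeta)\big)^{-1},
$$

where $\hat\Sigma=O(g)$ is analytic for $\mathrm{Re}\,\zeta>\kappa-\varepsilon$. Now solve

$$
u\,\boldsymbol\epsilon=A\,u+\int_0^\infty dz\ \Sigma(z)\,u\,e^{-\boldsymbol\epsilon z}
$$

order by order, starting from a matrix $u$ whose columns span the leading invariant subspace of $A$. The projection on this subspace determines the next term of $\boldsymbol\epsilon$. The complementary projection determines the next term of $u$, because leading and non-leading eigenvalues are different. The solution is analytic in the rapidities, even where leading eigenvalues coincide.

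By construction $\hat G^{-1}u=\tilde u(\zeta)(\zeta-\boldsymbol\epsilon)$, where $\tilde u=u+O(g)$ is analytic. Let the columns of $u'$ span the non-leading subspace. The square matrix $(\tilde u,\ \hat G^{-1}u')$ is invertible near the leading eigenvalues, since it is so at $g=0$. Hence the singular part of $\hat G$ there is $u(\zeta-\boldsymbol\epsilon)^{-1}v$ for a constant matrix $v$, and

$$
G(z)\simeq u\,e^{\boldsymbol\epsilon z}\,v .
$$

For each end, and for each group of inserted operators, merge all blocks that overlap the interval it spans. The resulting kernels obey the same exponential bound. Configurations in which two distant groups merge are exponentially suppressed. The rest is a convolution of these kernels, with one factor $G$ in each long gap.

Inserting the asymptotic form of $G$ turns this convolution into a product of matrices. There is one matrix for each group and one for each end, and each depends only on its own local data. Let $\langle OTO'\rangle$ be the matrix of the group $O,O'$. It is the identity for an empty group. One group gives (3.7) and two groups give (3.8), which proves Property 3.

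The connected functions of a state $\psi$ are defined by the generating functional $\langle0|e^{\int J\cdot\phi}|\psi\rangle/\langle e^{\int J\cdot\phi}\rangle$.

**Lemma 2.** *Suppose that $\psi$ has finitely many nonzero connected functions at each order. If they decay exponentially away from the origin, then $\psi=O|0\rangle$ with $O$ localised. If $\psi$ has definite momentum and they decay exponentially in the relative distances, then $\psi$ is particle-like.*

*Proof.* In the free massive theory, a Wick monomial in $\phi$ with kernel $f$ creates a state with a single connected function. This function is a multiple of $f$ convolved with the equal-time propagator in each variable. The inverse propagator $2\sqrt{k^2+m_a^2}$ is analytic near real $k$, so it preserves exponential decay.

We can therefore match the lowest order of $\psi$ by an operator of the required type. Subtract the state that this operator creates from the interacting vacuum. By input 2, the difference satisfies the same hypothesis and starts at a higher order. Iterating proves the claim. ∎

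## C Large rapidity limit

We prove Property 4(ii). Keep the particle fixed and let $|\mathrm{Re}\,\theta|$ grow.

**The closed strip.** At fixed order there are finitely many vertices, each bounded by a power of $e^{|\theta|}$. After division by the leading exponential, a line propagator of length $z$ and its derivatives are bounded by powers of $e^{|\theta|}$ and $1+z$. The integrals over block lengths converge at a rate independent of $\theta$. The remaining denominators are $k$ and differences between $\rho_a\cosh\theta$ and other eigenvalues of $A$, possibly shifted by $\pm ik$. They stay away from zero. Each coefficient of $t_{ab}$ is thus bounded by a power of $e^{|\theta|}$.

**The real axis.** Let $\theta\to+\infty$ and set $\varrho=me^\theta$. Since $w(z)$ jumps by $\sigma_k\alpha_{j_k}$ at $z_k$, an integration by parts turns (3.4) into

$$
X=\frac g2\int dz\ w\cdot(\Pi-\partial_z\phi)+g\sum_{k:\ \sigma_k=-}\alpha_{j_k}\cdot\phi(z_k)+\text{end terms}.
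$$

The end terms do not affect $Y_a$. The insertions $E_j^+$, which are of order $\varrho$, now carry no field. The line couples only to $\Pi-\partial_z\phi$ and to $m^2\varrho^{-1}e^{g\alpha_j\cdot\phi}$, with coefficients polynomial in $\theta$.

The leading eigenvalue is separated from the others by a gap of order $\varrho$. The line is therefore the exponential of a sum of effective vertices of range $1/\varrho$, and $t_{ab}$ is a sum of Feynman diagrams with these vertices. Its growth in $\varrho$ is determined by the connected subgraphs that shrink to size $1/\varrho$ [18].

Suppose that such a subgraph has $n$ external legs $\Pi-\partial_z\phi$ and contains $l$ factors of $m^2$, from the line or from the bulk potential. By dimensional analysis, it acts as a local vertex on the line with coefficient $O(\varrho^{1-n-2l})$, up to logarithms.

A positive power requires $n=l=0$. Every undifferentiated field comes with a factor $m^2$, so such a subgraph has no external legs at all. It is a vacuum graph, and is cancelled by the normalisation $\langle Y_a\rangle=1$. Each coefficient of $t_{ab}$ is therefore bounded by a power of $\log\varrho$, that is, by a power of $\theta$. For $\theta\to-\infty$ the same argument applies with $\Pi+\partial_z\phi$.
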